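\documentclass[a4paper,USenglish]{lipics}

\usepackage{amsmath,amssymb}
\usepackage{enumerate}
\usepackage{microtype}

\title{The Approximability of Balanced Box Coloring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\imb}{imb}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\maketitle

\begin{abstract}
We study how evenly $n$ axis-parallel boxes in $\R^d$ can be colored with $k$ colors in polynomial time. The imbalance of a coloring is the largest difference between two color classes at any point. For intervals, imbalance one is always attainable. For $d\ge2$, an optimal coloring was known to be NP-hard to find, and Antoniadis et al.\ asked for approximations.

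We show that for all fixed $d\ge2$ and $k\ge2$, it is NP-hard under randomized reductions to distinguish imbalance \emph{zero} from imbalance $\Omega(\log^{d-1/2}n)$. This holds even if only three side lengths occur along the first axis. For such instances the bound is tight, since a coloring with imbalance $O(\log^{d-1/2}n)$ always exists and can be found in polynomial time. For arbitrary boxes we achieve imbalance $O(\log^d n)$, so their worst-case imbalance and their approximability are both determined within a factor $O(\sqrt{\log n})$.
\end{abstract}

\section{Introduction}

Suppose that $n$ tasks have to be distributed among $k$ servers. Each task occupies a box in $\R^d$, given by a time interval and by ranges of $d-1$ further parameters. At every point, all servers should be responsible for about the same number of tasks.

Formally, let $\mathcal I$ be a family of $n$ closed axis-parallel boxes, with repetitions allowed. For a coloring $\chi:\mathcal I\to\{1,\dots,k\}$, let $c_i(x)$ count the boxes of color $i$ that contain $x$, and put
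\[
\imb(\chi)=\max_{x\in\R^d}\ \max_{i,j}\ |c_i(x)-c_j(x)|.
\]
The \emph{duration} of a box is its side length along the first axis. Throughout, $d$ is fixed.

\begin{center}
\begin{minipage}{0.9\linewidth}
\textsc{Minimum Imbalance $d$-Box $k$-Coloring}\\
\textbf{Instance:} A family $\mathcal I$ of boxes in $\R^d$.\\
\textbf{Task:} Find a $k$-coloring $\chi$ of $\mathcal I$ that minimizes $\imb(\chi)$.
\end{minipage}
\end{center}

The problem is due to Antoniadis, Hüffner, Lenzner, Moldenhauer, and Souza~\cite{AHLMS}. For $d=1$ they construct a coloring with imbalance at most one. For $d\ge2$ they prove that deciding whether such a coloring exists is NP-complete, which rules out approximation factors below two. They leave open how large the imbalance can be and whether it can be approximated. This leads to the following questions:
\begin{enumerate}[(i)]
\item What imbalance can be guaranteed in polynomial time for every instance?
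\item Can an algorithm beat this guarantee when the instance has a much better coloring?
\end{enumerate}

Exchanging the roles of points and boxes gives Tusnády's problem, where points are colored so as to balance all boxes. There, Nikolov~\cite{Nik17} proved the upper bound $O(\log^{d-1/2}n)$, using a theorem of Banaszczyk~\cite{Ban12} on prefix sums. Matching lower bounds were recently found by Wei~\cite{Wei26} in the plane and by Wengiel~\cite{Wen26} in higher dimensions; see also Lei~\cite{Lei26}. Containment between points and orthants is symmetric, so these lower bounds carry over to our problem with $k=2$. Nikolov's bound does not, because it needs one order of the colored objects, and the start- and endtimes of boxes give two. The best upper bound we know of in the literature is $O(\log^{d+1/2}n)$. It follows from the factorization method of Matoušek, Nikolov, and Talwar~\cite{MNT20}.

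The closest work on (ii) is by Charikar, Newman, and Nikolov~\cite{CNN11}. For general set systems with $O(n)$ sets, they show that discrepancy zero is NP-hard to distinguish from the worst possible discrepancy $\Omega(\sqrt n)$. We follow their plan of amplifying the violated constraints of a satisfaction problem by a system of large discrepancy. Their amplification is spectral, however, and this is not enough for boxes. The determinant bound is only $O(\log^{d-1}n)$ for them (Section~\ref{sec:general}), which is too small by a factor $\sqrt{\log n}$.

\subparagraph{Our Contributions.}
We give the following answers.
\begin{enumerate}[(i)]
\item For every $k$, imbalance $O(\log^dn)$ can be achieved in polynomial time. If the number of distinct durations is bounded, so can imbalance $O(\log^{d-1/2}n)$. Both bounds are short deductions from known tools.
\item Our main result (Theorem~\ref{thm:hard}) is that imbalance zero is hard to distinguish from imbalance $\Omega(\log^{d-1/2}n)$, for all fixed $d\ge2$ and $k\ge2$ and with only three durations. Hence, unless $\mathrm{NP}=\mathrm{RP}$, the best approximation ratio for a bounded number of durations (at least three) is $\Theta(\log^{d-1/2}n)$. It is attained by an algorithm that ignores the optimum altogether.
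\end{enumerate}
For arbitrary durations we fall short of a tight answer: a factor $\sqrt{\log n}$ remains between the two bounds.

\section{Algorithms for Boxes}

In this section, we first reduce $k$ colors to two. We then treat instances with few durations and, after that, arbitrary instances.

\subsection{From Two Colors to $k$ Colors}

The following reduction is due to Lovász, Spencer, and Vesztergombi~\cite{LSV86} and to Doerr and Srivastav~\cite{DS03}.

\begin{lemma}\label{lem:k}
If every subfamily of $\mathcal I$ can be $2$-colored with imbalance at most $D$ in polynomial time, then $\mathcal I$ can be $k$-colored with imbalance at most $6(D+1)$ in polynomial time.
\end{lemma}

\begin{proof}
Let $\theta\in[0,1]$. Give each box the value $\theta$, rounded to $\lceil\log_2n\rceil$ binary digits. This changes the total value at any point by at most one. Now eliminate the digits, starting with the last. To eliminate digit $i$, take a $2$-coloring of the boxes in which it is set, and add or subtract $2^{-i}$ according to the color. This changes each total by at most $2^{-i}D$. In the end all values are $0$ or $1$. We have thus selected a $\theta$-fraction of the boxes at every point, up to an error of $D+1$.

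Split the family in the proportion $\lfloor k/2\rfloor:\lceil k/2\rceil$ and recurse. For a fixed color, let $k_1>k_2>\dots$ be the numbers of colors in its part after each split. Its count deviates from the average by at most $(D+1)\sum_l1/k_l$. This is at most $3(D+1)$, since $k_{l+1}\le\frac23k_l$.
\end{proof}

We also use the usual dyadic factorization. The endpoints of the boxes cut each axis into at most $4n+1$ cells, so only $O(n^d)$ points are relevant. Build a binary tree over the cells of each of the last $d-1$ axes. The projection of box $j$ to these axes is a disjoint union of $O(\log^{d-1}n)$ products of tree intervals, and each $y\in\R^{d-1}$ lies in $O(\log^{d-1}n)$ such products. Let $v_j$ and $u_y$ be the corresponding indicator vectors. Then
\begin{equation}\label{eq:fact}
\langle u_y,v_j\rangle=\mathbf 1[y\text{ lies in the projection of box }j],\qquad
\|u_y\|^2,\ \|v_j\|^2=O(\log^{d-1}n).
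\end{equation}

\subsection{Algorithm for Few Durations}

We use the following form of Banaszczyk's theorem. Given vectors $v_1,\dots,v_n$ of norm at most one, one can sample signs $x_j$ such that for every $i$, every unit vector $u$, and every $\lambda>0$,
\[
\Pr\Bigl[\,\Bigl|\sum_{j\le i}x_j\langle u,v_j\rangle\Bigr|\ge\lambda\Bigr]\le2\exp(-c\lambda^2),
\]
where $c>0$ is absolute. This was shown by Kulkarni, Reis, and Rothvoss~\cite{KRR24}, and with polynomial running time by Aden-Ali~\cite{Ade26}.

\begin{theorem}\label{thm:few}
If the boxes have $O(1)$ distinct durations, then for any $k$, a $k$-coloring with imbalance $O(\log^{d-1/2}n)$ can be found in randomized polynomial time.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:k} we may take $k=2$, and we may color each duration separately. We then follow Nikolov's argument~\cite{Nik17}. Sort the boxes by starttime. As their durations are equal, those active at any given time are consecutive. By~\eqref{eq:fact}, the signed count at a point is therefore a difference of two sums $\sum_{j\le i}x_j\langle u_y,v_j\rangle$. There are polynomially many such sums, so with high probability all are $O(\sqrt{\log n}\cdot\log^{d-1}n)$.
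\end{proof}

\subsection{Algorithm for Arbitrary Boxes}\label{sec:general}

Here we need two further results. Jiang and Reis~\cite{JR22} find in randomized polynomial time, for any $m\times n$ matrix $A$, signs $x$ with
\[
\|Ax\|_\infty=O\bigl(\sqrt{\log m\log n}\bigr)\cdot\max_h\max_{A'}|\det A'|^{1/h},
\]
where $A'$ ranges over the $h\times h$ submatrices. The weak-type inequality for triangular truncation (see Gohberg and Kreĭn~\cite[Ch.~III]{GK70}) states that the $l$-th singular value of the lower triangular part of a matrix $X$ is $O(\|X\|_*/l)$. Here $\|X\|_*$ is the trace norm. By inserting zero rows and columns, the same bound holds when we keep the entries $(i,j)$ with $\alpha_j\le\beta_i$, or those with $\alpha_j<\beta_i$, for any reals $\alpha_j,\beta_i$.

\begin{theorem}\label{thm:all}
For any $n$ boxes in $\R^d$ and any $k$, a $k$-coloring with imbalance $O(\log^dn)$ can be found in randomized polynomial time.
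\end{theorem}

\begin{proof}
Again let $k=2$. Let $A'$ be an $h\times h$ submatrix of the point--box incidence matrix, and let $X$ be the corresponding matrix for the last $d-1$ axes. By~\eqref{eq:fact}, $X$ is a product of two matrices of Frobenius norm $O(\sqrt{h\log^{d-1}n})$. Hence $\|X\|_*=O(h\log^{d-1}n)$.

A box with time interval $[\ell,r]$ is active at time $t$ according to $\mathbf 1[\ell\le t]-\mathbf 1[r<t]$. So $A'$ is a difference of two truncations of $X$, and its $l$-th singular value is $O(h\log^{d-1}n/l)$. Multiplying over $l$ and using $h!\ge(h/3)^h$ gives $|\det A'|^{1/h}=O(\log^{d-1}n)$. The theorem of Jiang and Reis now applies with $m=O(n^d)$.
\end{proof}

\section{Hardness of Approximation}

\begin{theorem}\label{thm:hard}
For all $d\ge2$ and $k\ge2$ there are $c>0$ and a randomized polynomial-time reduction from \textsc{3SAT} to families of $n$ boxes in $\R^d$ with durations in $\{1,2,3\}$, with the following properties.
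\begin{enumerate}[(a)]
\item If the formula is satisfiable, then some $k$-coloring has imbalance $0$.
\item Otherwise, with probability at least $0.9$, every $k$-coloring has imbalance at least $c\log^{d-1/2}n$.
\end{enumerate}
\end{theorem}

The imbalance of a given coloring can be computed in polynomial time. Adding one isolated box makes the optimum in (a) equal to one. Together with Theorems~\ref{thm:few} and~\ref{thm:all}, this gives the following.

\begin{corollary}
Let $d,k\ge2$ be fixed and assume $\mathrm{NP}\ne\mathrm{RP}$. The best ratio achievable in randomized polynomial time for \textsc{Minimum Imbalance $d$-Box $k$-Coloring} is $\Theta(\log^{d-1/2}n)$ on instances with at most $s$ durations, for any fixed $s\ge3$. On arbitrary instances it is $\Omega(\log^{d-1/2}n)$ and $O(\log^dn)$.
\end{corollary}

The idea of the reduction is to let many boxes share each corner. A satisfying assignment makes all colors cancel at every corner. If there is no such assignment, then any coloring leaves a nonzero net weight at a constant fraction of the corners. We place the corners at random so that \emph{every} such weighting has a large imbalance. We state this last step now and prove it in Section~\ref{sec:corners}.

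Let $\nu=d-1$ and $Y=(0,1)^\nu$. For $p\in Y$ let $\varphi_p(y)=\mathbf 1[y\le p]$, where the comparison is coordinatewise. Consider $N$ \emph{items}, partitioned into \emph{groups} of size at most $N^{1/10}$. Each item $j$ receives a uniform $t_j\in(0,1)$, and each group receives a uniform point of $Y$, all independently. Write $p_j$ for the point of the group of $j$. For a weight vector $w$, put
\[
F_w(t,y)=\sum_{j:\,t_j\le t}w_j\,\varphi_{p_j}(y).
\]

\begin{proposition}\label{prop:corners}
For all $\nu,q\ge1$ and $\eps>0$ there is $c>0$ such that, for large $N$, the following holds with probability at least $0.99$. Every $w\in\{-q,\dots,q\}^N$ with at least $\eps N$ nonzero entries satisfies $\sup_{t\in(0,1),\,y\in Y}|F_w(t,y)|\ge c\log^{\nu+1/2}N$.
\end{proposition}

\subparagraph{The Source Problem.}
Call a $k$-colored set \emph{even} if all $k$ colors occur in it equally often.

\begin{center}
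\begin{minipage}{0.9\linewidth}
\textsc{Even $k$-Splitting}\\
\textbf{Instance:} Variables and clauses, where a clause is a set of $4$ variables if $k=2$ and of $k$ variables if $k\ge3$.\\
\textbf{Task:} Color the variables with $k$ colors so that every clause is even.
\end{minipage}
\end{center}

\begin{lemma}\label{lem:csp}
For every $k\ge2$ there are $b$ and $\eps_0>0$ with the following property. Among instances in which each variable occurs in at most $b$ clauses, it is NP-hard to distinguish solvable ones from those in which every coloring leaves at least an $\eps_0$-fraction of the clauses uneven.
\end{lemma}

\begin{proof}
For $k=2$ this is the bounded-occurrence form of \textsc{Max-2-2-Set-Splitting}~\cite{Gur04,CNN11}. For $k\ge3$ we start from the result of Petrank~\cite{Pet94}: it is NP-hard to distinguish $3$-colorable graphs of bounded degree from those in which every $3$-coloring has a constant fraction of monochromatic edges.

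Join each vertex $v$ to a new clique $K_v$ of size $k-3$. For each edge $uv$, join a new triangle completely to $K_u$ and $K_v$. A proper $3$-coloring extends to a proper $k$-coloring. Conversely, take any $k$-coloring. Whenever $K_v\cup\{v\}$ is properly colored, relabel $v$ by the rank of its color among the three colors missing from $K_v$. If $uv$ and its gadgets are properly colored, then $K_u$ and $K_v$ miss the same colors, so $u$ and $v$ get different ranks. The gap is therefore preserved up to a constant. Finally, turn each edge into a clause by adding $k-2$ new variables.
\end{proof}

\subparagraph{The Boxes.}
Take $M$ disjoint copies of an instance from Lemma~\ref{lem:csp}. Each copy receives a uniform offset $g\in Y$. Along the axes $l=3,\dots,d$, all its boxes have the interval $[g_{l-1}-1,\,g_{l-1}]$. Along the first axis, a box has one of the types
\[
\mathsf L=[g_1-1,\,g_1+1],\qquad \mathsf R=[g_1,\,g_1+2],\qquad \mathsf W=[g_1-1,\,g_1+2].
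\]
Every box of type $\mathsf W$ also has a \emph{twin}, which differs from it only in having the time interval $[g_1,g_1+1]$.

For the second axis we introduce \emph{bottom lines} and \emph{top lines}. Each line $\lambda$ has an independent uniform height $h_\lambda\in(0,1)$. A box attached to the bottom line $\alpha$ and the top line $\beta$ has the interval $[-h_\alpha,h_\beta]$. A box attached to $\alpha$ alone has the interval $[-h_\alpha,0]$.

Each clause $C$ has a top line $\beta_C$. Each occurrence $o$ of a variable $v$ in a clause $C$ has bottom lines $\alpha_o,\alpha'_o$ and top lines $\gamma_o,\gamma'_o$. Order the occurrences of $v$ cyclically, and let $o^+$ follow $o$. For each $o$ we create the following six bundles of identical boxes.

\begin{center}
\begin{tabular}{c|cccccc}
bundle & 1 & 2 & 3 & 4 & 5 & 6\\ \hline
number of boxes & $1$ & $k-1$ & $1$ & $k-1$ & $1$ & $k-1$\\
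type & $\mathsf W$ & $\mathsf R$ & $\mathsf R$ & $\mathsf W$ & $\mathsf L$ & $\mathsf L$\\
bottom line & $\alpha_o$ & $\alpha_o$ & $\alpha'_o$ & $\alpha'_o$ & $\alpha'_o$ & $\alpha_{o^+}$\\
top line & $\beta_C$ & $\gamma_o$ & $\gamma_o$ & none & $\gamma'_o$ & $\gamma'_o$
\end{tabular}
\end{center}

The \emph{left site} of a line is the set of boxes of type $\mathsf L$ or $\mathsf W$ attached to it. Its \emph{right site} is the set of boxes of type $\mathsf R$ or $\mathsf W$ attached to it. Twins belong to no site. By the table, the nonempty sites are as follows.
\begin{itemize}
\item Both sites of $\beta_C$ consist of the bundles $1$ of the occurrences in $C$.
\item Every other nonempty site is the union of two consecutive bundles in the cyclic sequence $1,\dots,6,1,\dots$ that runs through the occurrences of one variable. Every consecutive pair forms a site, and it has exactly $k$ boxes.
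\end{itemize}
We take $M$ at least the ninth power of the number of lines in one copy, and at least a large constant. The construction has polynomial size. Only the order of the random numbers matters, so $O(\log n)$ bits for each suffice, at the cost of an $o(1)$ error probability.

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
(a) Let $\chi$ make all clauses even. In the bundles of a variable $v$, give the color $\chi(v)$ to bundles $1,3,5$, and use each other color once in each of bundles $2,4,6$. Give each twin the color of its box. Then all sites are even.

Fix a point $x$ and a copy whose intervals on the axes $3,\dots,d$ contain the coordinates of $x$. The boxes whose second interval contains $x_2$ are those attached to a certain set of lines. These are the bottom lines with $h_\alpha\ge-x_2$ if $x_2\le0$, and the top lines with $h_\beta\ge x_2$ otherwise. For $x_1\in[g_1-1,g_1)$, the point is covered by exactly the left sites of these lines. For $x_1\in(g_1+1,g_1+2]$, it is covered by exactly their right sites. For $x_1\in[g_1,g_1+1]$, the twins are present as well, so the color counts are those of the left sites plus those of the right sites. In all cases the colors occur equally often.

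(b) Consider any $k$-coloring of the boxes. If two consecutive sites around a bundle of $k-1$ boxes are even, then the two single boxes in them have the same color. So if all sites on the cycle of $v$ are even, then all bundles $1$ of $v$ agree. Color each variable like the bundle $1$ of its first occurrence. At least an $\eps_0$-fraction of the clauses is then uneven. Each such clause has an uneven site of its own, or contains a variable with an uneven site on its cycle. Since a variable lies in at most $b$ clauses, there are $\Omega(n)$ uneven sites.

Sites fall into four classes: bottom or top, and left or right. Hence there are a class and a color $i$ such that colors $i$ and $1$ occur unequally often in $\Omega(n)$ sites of this class. Take the lines of this class as items and the copies as groups. Put $t_j=1-h_j$, and let $w_j$ be the count of color $i$ minus the count of color $1$ in the site on line $j$. Then $|w_j|\le\max\{k,4\}$, and at least $\eps N$ weights are nonzero, where $\eps>0$ depends only on $k$.

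For $t\in(0,1)$ and $y\in Y$, define a point $x$ as follows. Put $x_2=t-1$ for a bottom class and $x_2=1-t$ for a top class. Put $x_l=y_{l-1}$ for $l\ge3$. For a right class put $x_1=2+y_1$ and $p_j=g$. For a left class put $x_1=-y_1$ and $p_j=(1-g_1,g_2,\dots,g_\nu)$. The boxes covering $x$ are exactly those in the sites with $t_j\le t$ and $y\le p_j$, so
\[
c_i(x)-c_1(x)=F_w(t,y).
\]
With probability at least $0.96$, the conclusion of Proposition~\ref{prop:corners} holds for all four classes. As $N=\Theta(n)$ and $\nu+\frac12=d-\frac12$, the claim follows.
\end{proof}

\section{Random Corners}\label{sec:corners}

It remains to prove Proposition~\ref{prop:corners}. For weights $\pm1$ and singleton groups, it is the known lower bound for Tusnády's problem~\cite{Wei26,Wen26,Lei26}, and we take from Wei the idea of exposing one coordinate digit by digit. Comparing extrema on neighboring intervals goes back to proofs of Schmidt's theorem, such as that of Tijdeman and Wagner~\cite{TW80}. Our situation differs in that most weights may vanish, the others may be unequal, and many items share a point. We therefore give a complete proof.

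We first give an overview. Each digit of the $t_j$ acts as a random sign. Except with very small probability, these signs force the maxima of $F_w$ on neighboring time intervals to differ by $\Omega(\log^{\nu-1/2}N)$ on average over $y$. These differences add up over $\Omega(\log N)$ digits. The exceptional probability is small enough for a union bound over all $w$.

\subsection{A Small-Ball Estimate}

Function norms refer to Lebesgue measure on $Y$, and $\xi$ is a vector of independent uniform signs. We use Talagrand's inequality~\cite[Theorem~6.6]{Tal96}: if $f$ is convex and $\lambda$-Lipschitz and $M$ is a median of $f(\xi)$, then
\begin{equation}\label{eq:tal}
\Pr[\,|f(\xi)-M|\ge u\,]\le4\exp(-u^2/16\lambda^2).
\end{equation}
Let $\Pi$ be an orthogonal projection of rank $l\ge256$ and let $\xi_0$ be fixed. The function $f(\xi)=\|\Pi(\xi-\xi_0)\|$ has $\E f^2\ge l$, and~\eqref{eq:tal} gives $\E(f-M)^2\le64$. So $M\ge\sqrt l-8\ge\sqrt l/2$, and
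\begin{equation}\label{eq:proj}
\Pr\bigl[\|\Pi(\xi-\xi_0)\|\le\sqrt l/4\bigr]\le4\exp(-l/256).
\end{equation}

\begin{lemma}\label{lem:ball}
For every $H\ge1$ and every sufficiently large $r$ there are $\delta,\gamma>0$ such that the following holds for all integers $\kappa\ge1$ and all $\sigma>0$. Let $A\xi=\sum_j\xi_jv_j$ with $v_j\in L^4(Y)$, and suppose:
\begin{enumerate}[(a)]
\item there are functions $b_j$ such that all $v_j-b_j$ lie in a subspace $U$ of dimension at most $H\kappa$, and $\|(\sum_jb_j^2)^{1/2}\|_4\le H\sigma$;
\item as a map into $L^2(Y)$, $A$ has at least $r\kappa/H$ singular values that are at least $\sigma/(Hr\sqrt\kappa)$.
\end{enumerate}
Then $\Pr[\|A\xi-g\|_1\le\delta\sigma]\le4\exp(-\gamma\kappa)$ for every $g\in L^1(Y)$.
\end{lemma}

\begin{proof}
Let $B\xi=\sum_j\xi_jb_j$. Its Hilbert--Schmidt norm is at most $H\sigma$. Let $\Pi_0$ project onto its top $\kappa$ right singular vectors, and put $B'=B(1-\Pi_0)$. Then $\|B'\|\le H\sigma/\sqrt\kappa$, and the range of $A-B'$ lies in a subspace $V$ of dimension at most $2H\kappa$. The function
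\[
f(\xi)=\dist_{L^1}(B'\xi,\ g+V)
\]
is convex and $(H\sigma/\sqrt\kappa)$-Lipschitz, and $f(\xi)\le\|A\xi-g\|_1$. Put $\delta=(30H^{5/2}\sqrt r)^{-3}$. We show that $\Pr[f\le2\delta\sigma]<1/2$. The lemma then follows from~\eqref{eq:tal} with $\gamma=\delta^2/16H^2$.

Suppose otherwise. For each $y$ we have $\E(B'\xi)(y)^4\le3(\sum_jb_j(y)^2)^2$, so $\Pr[\|B'\xi\|_4>2H\sigma]\le3/16$. Hence the set $\Xi$ of sign vectors with $f(\xi)\le2\delta\sigma$ and $\|B'\xi\|_4\le2H\sigma$ has probability at least $1/4$.

For $\xi\in\Xi$, the function $B'\xi$ is within $L^1$-distance $2\delta\sigma$ of $\{h\in g+V:\|h\|_1\le3H\sigma\}$. By the usual volume bound, this set has a $\delta\sigma$-net of size at most $(13H/\delta)^{2H\kappa}$. So $\Xi$ splits into that many parts whose images under $B'$ have $L^1$-diameter at most $6\delta\sigma$. Their $L^4$-diameter is at most $4H\sigma$. Since $\|h\|_2\le\|h\|_1^{1/3}\|h\|_4^{2/3}$, their $L^2$-diameter is at most $5H\delta^{1/3}\sigma$.

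By (b), for $r\ge4H^2$ the map $B'$ has $l\ge r\kappa/2H$ singular values that are at least $\sigma/(Hr\sqrt\kappa)$. Let $\Pi$ project onto the corresponding right singular vectors. Any $\xi,\xi_0$ in the same part satisfy
\[
\|\Pi(\xi-\xi_0)\|\le5H^2r\delta^{1/3}\sqrt\kappa\le\sqrt l/4.
\]
Now~\eqref{eq:proj} gives $1/4\le4(13H/\delta)^{2H\kappa}\exp(-r\kappa/512H)$. This is false for large $r$, because $\log(1/\delta)$ grows only logarithmically in $r$.
\end{proof}

\subsection{Haar Estimates}

On $(0,1)$, let $E_s$ average over the dyadic intervals of length $2^{-s}$. Put $\Delta_0=E_0$ and $\Delta_s=E_s-E_{s-1}$ for $s\ge1$. For a \emph{shape} $s\in\mathbb Z_{\ge0}^\nu$, let $\Delta_s=\Delta_{s_1}\otimes\dots\otimes\Delta_{s_\nu}$ and $|s|=\sum_is_i$. These are mutually orthogonal projections, and $\Delta_s$ has rank at most $2^{|s|}$. For $m\ge\nu$ define
\[
P_m=\sum_{|s|\ge m}\Delta_s,\qquad Q_m=\sum_{|s|=m,\ \text{all }s_i\ge1}\Delta_s,\qquad
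\kappa_m=2^mm^{\nu-1},\qquad\rho_m=2^{-m}m^{\nu-1}.
\]
Both the kernel of $P_m$ and the range of $Q_m$ have dimension at most $\kappa_m$.

\begin{lemma}\label{lem:haar}
Let $p,p'$ be independent and uniform in $Y$. With constants depending only on $\nu$:
\begin{enumerate}[(a)]
\item $\|P_m\varphi_p\|_\infty=O(m^{\nu-1})$, and $\E(P_m\varphi_p)(y)^2=O(\rho_m)$ for almost all $y$;
\item $\|Q_m\varphi_p\|_2^2\le\rho_m$, and $\E\langle Q_m\varphi_p,Q_m\varphi_{p'}\rangle^2=O(\rho_m^2/\kappa_m)$;
\item for $0<\theta<1/2$, with probability at least $1-4\nu\theta$ we have $\|Q_m\varphi_p\|_2^2=\Omega(\theta^{2\nu}\rho_m)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) In one variable, $|\Delta_s\varphi_p(y)|\le1$. For $s\ge1$ this value is zero unless $p$ and $y$ lie in the same dyadic interval of length $2^{1-s}$. In $\varphi_p-P_m\varphi_p=\sum_{|s|<m}\Delta_s\varphi_p$, the sum over $s_\nu$ telescopes. This leaves at most $m^{\nu-1}$ terms, each bounded by one. Furthermore,
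\[
\E\,|\Delta_s\varphi_p(y)\,\Delta_{s'}\varphi_p(y)|\le\prod_i2^{1-\max\{s_i,s_i'\}}
\le2^\nu\bigl(2^{-|s|}+2^{-|s'|}\bigr)2^{-\|s-s'\|_1/2}.
\]
Summing over $|s|,|s'|\ge m$ gives $O(\sum_{|s|\ge m}2^{-|s|})=O(\rho_m)$.

(b) Each shape $s$ in $Q_m$ partitions $Y$ into dyadic boxes $R$ with sides $2^{1-s_i}$. The range of $\Delta_s$ is spanned by their normalized Haar functions $h_R$. The coefficient $\langle\varphi_p,h_R\rangle$ vanishes unless $p\in R$. In that case its square is
\begin{equation}\label{eq:coef}
2^{\nu-m}\prod_i\tau_i^2\le2^{-m},\qquad\text{where }\tau_i=\dist(p_i,\partial R_i)/|R_i|\le1/2.
\end{equation}
There are at most $m^{\nu-1}$ shapes, which gives the first bound. Also $|\langle Q_m\varphi_p,Q_m\varphi_{p'}\rangle|\le2^{-m}X$, where $X$ counts the shapes for which $p$ and $p'$ share a box. They do so for both $s$ and $s'$ with probability $2^{\nu-m}2^{-\|s-s'\|_1/2}$. Hence $\E X^2=O(\rho_m)$, and $4^{-m}\rho_m=\rho_m^2/\kappa_m$.

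(c) Each $\tau_i$ is uniform in $[0,1/2]$, so a given shape has some $\tau_i<\theta$ with probability at most $2\nu\theta$. By Markov's inequality, with probability at least $1-4\nu\theta$, at least half of the $\binom{m-1}{\nu-1}$ shapes have all $\tau_i\ge\theta$. Now use~\eqref{eq:coef}.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:corners}}

The proof has two parameters: a power of two $r$, and a number $K$ that is chosen after $r$. Implicit constants and $c_1,c_2,C_1,H$ depend only on $\nu,q,\eps$. We assume that $N$ is large in terms of all of these.

\subparagraph{Nodes.}
Put $L=\log_2N$. Let $\D$ be the set of integers $i$ with $N^{1/5}\le4^i\le N^{1/2}$, so $|\D|\ge L/8$. A \emph{node} is a $4$-adic interval $I$ of length $4^{-i}$ with depth $i\in\D$. There are at most $2\sqrt N$ nodes. Denote the quarters of $I$, from left to right, by $I^0,I^1,I^2,I^3$, and let
\[
J_I=\{j:t_j\in I^1\cup I^3\}.
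\]
Let $m$ be the largest integer with $\kappa_m\le KN|I|/L$, and let $m'=m+\log_2r$. Write
\[
\kappa=\kappa_m,\qquad\kappa'=\kappa_{m'},\qquad\sigma^2=N|I|\rho_m,\qquad\sigma'^2=N|I|\rho_{m'}.
\]
These quantities depend only on the depth. For large $N$ we have $L/3\le m\le L$, and
\begin{equation}\label{eq:par}
\kappa\ge\frac{KN|I|}{4L},\qquad r\kappa\le\kappa'\le2r\kappa\le N|I|,\qquad
\sigma^2\ge\frac{Lm^{2\nu-2}}{K},\qquad\sigma'^2\ge\frac{\sigma^2}{r}.
\end{equation}

\subparagraph{Typical Instances.}
We first isolate an event that does not involve $w$. For a node $I$, let
\[
S_I=\int_Y\Bigl(\sum_{j\in J_I}(P_m\varphi_{p_j})^2\Bigr)^2,\qquad
T_I=\sum_{j,j'\in J_I}\langle Q_{m'}\varphi_{p_j},Q_{m'}\varphi_{p_{j'}}\rangle^2.
\]
The expected number of pairs in $J_I\times J_I$ from different groups is at most $(N|I|)^2$. The expected number from a common group, including $j=j'$, is at most $N|I|/2+N^{11/10}|I|^2/4\le N|I|$. The points are independent of $J_I$. So Lemma~\ref{lem:haar} and~\eqref{eq:par} give
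\[
\E S_I=O(\sigma^4+\sigma^2m^{2\nu-2})=O(\sigma^4),\qquad
\E T_I=O(\sigma'^4/\kappa'+N|I|\rho_{m'}^2)=O(\sigma'^4/\kappa').
\]
Call $I$ \emph{good} if $S_I\le C_1\sigma^4$ and $T_I\le C_1\sigma'^4/\kappa'$. Call an item $j$ \emph{regular} at a depth if $\|Q_{m'}\varphi_{p_j}\|_2^2\ge c_1\rho_{m'}$. Choose $C_1$ and $c_1$ so that each of these two properties fails with probability at most $\eps/10^4$. With probability at least $0.995-o(1)$, all of the following hold:
\begin{enumerate}[(1)]
\item $|J_I|\le N|I|$ for every node $I$;
\item all but $\eps N/2$ items lie in $J_I$ for at least $|\D|/3$ nodes $I$;
\item at most $\eps N|\D|/24$ pairs of an item and a depth are irregular;
\item the nodes that are not good have total length at most $\eps|\D|/24$.
\end{enumerate}
Indeed, (1) follows from the Chernoff bound. For (2), the digits of $t_j$ are independent and odd with probability $1/2$, so each item is an exception with probability $o(1)$. Statements (2)--(4) then follow from Markov's inequality. Call this event $\mathcal T$.

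\subparagraph{Rich Nodes.}
Now fix $w$ with at least $\eps N$ nonzero entries, and put $v_j=w_j\varphi_{p_j}$. Call $I$ \emph{rich} if it is good and $J_I$ contains at least $\eps N|I|/24$ items that have nonzero weight and are regular at its depth. This property depends only on $w$, the points, and the set $J_I$.

On $\mathcal T$, there are at least $\eps N|\D|/6$ pairs $(j,I)$ with $w_j\ne0$ and $j\in J_I$, by (2). We discard the irregular pairs, then the pairs whose node is not good, and then the remaining pairs whose node is not rich. Each step removes at most $\eps N|\D|/24$ pairs. By (1),
\begin{equation}\label{eq:rich}
\sum_{I\text{ rich}}|I|\ge\eps|\D|/24\qquad\text{on }\mathcal T.
\end{equation}

For rich $I$, the map $A_I\xi=\sum_{j\in J_I}\xi_jv_j$ satisfies the hypotheses of Lemma~\ref{lem:ball} with some $H$ that depends on neither $r$ nor $K$. For (a), take $b_j=P_mv_j$ and use the bound on $S_I$. For (b), let $G$ be the Gram matrix of the functions $Q_{m'}v_j$ with $j\in J_I$. It has rank at most $\kappa'$, and
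\[
\tr G\ge c_2\sigma'^2\quad\text{with }c_2=c_1\eps/24,\qquad\qquad\tr G^2\le q^4C_1\sigma'^4/\kappa'.
\]
The eigenvalues that are at least $c_2\sigma'^2/2\kappa'$ thus sum to at least $c_2\sigma'^2/2$. By the Cauchy--Schwarz inequality, there are $\Omega(\kappa')=\Omega(r\kappa)$ of them. By~\eqref{eq:par}, each is $\Omega(\sigma^2/r^2\kappa)$. The singular values of $A_I$ are at least those of $Q_{m'}A_I$, so (b) holds.

We now fix $r$ large enough for Lemma~\ref{lem:ball}, and obtain $\delta$ and $\gamma$.

\subparagraph{Adding up the Depths.}
Let $M_I(y)$ be the maximum of $F_w(t,y)$ over $t$ in the closure of $I$, and put $Z_I=M_{I^2}-M_{I^0}$. Since $M_I$ is at least each $M_{I^a}$,
\[
M_I-\tfrac14\sum_{a=0}^3M_{I^a}\ge\tfrac14|Z_I|.
\]
Multiply by $|I|$ and sum over all nodes. The left-hand sides telescope over the depths to at most $2\sup|F_w|$. Integrating over $y$ gives
\begin{equation}\label{eq:tel}
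\sum_I|I|\,\|2Z_I\|_1\le16\sup|F_w|.
\end{equation}
Let $X_I=1$ if $I$ is rich and $\|2Z_I\|_1\le\delta\sigma$, and $X_I=0$ otherwise. Let $\sigma_0$ be the smallest value of $\sigma$ over all depths, and put
\[
D=\eps\delta\sigma_0|\D|/768.
\]
By~\eqref{eq:par}, $D=\Omega(\delta K^{-1/2}L^{\nu+1/2})$. If $\mathcal T$ holds and $\sup|F_w|<D$, then~\eqref{eq:rich} and~\eqref{eq:tel} give $\sum_I|I|X_I\ge\eps|\D|/48$. Writing $\kappa_I$ for the value of $\kappa$ at $I$, we get from~\eqref{eq:par}
\begin{equation}\label{eq:many}
\sum_I\kappa_IX_I\ge\eps KN/1536.
\end{equation}

\subparagraph{Exposing the Times.}
It remains to show that~\eqref{eq:many} is very unlikely. Reveal all points $p_j$. Then reveal the times recursively, starting from $(0,1)$. Once the items in a $4$-adic interval $I$ are known, proceed as follows.
\begin{enumerate}[1.]
\item Reveal which of them lie in $I^0$, in $I^2$, and in $I^1\cup I^3$.
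\item Process $I^0$ and $I^2$ completely.
\item For each $j\in J_I$, reveal $\xi_j=+1$ if $t_j\in I^1$ and $\xi_j=-1$ if $t_j\in I^3$.
\item Process $I^1$ and $I^3$.
\end{enumerate}
Below the last depth in $\D$, simply reveal the exact times.

Just before step 3, we know whether $I$ is rich, and the signs $\xi_j$ are still independent and uniform. The items to the left of $I$ cancel in $Z_I$. So $Z_I$ equals $\sum_{t_j\in I^1}v_j$ plus a function determined by the times in $I^0$ and $I^2$. In other words, $2Z_I=A_I\xi-g$ for a function $g$ that is already known. By Lemma~\ref{lem:ball}, the conditional probability of $X_I=1$ is at most $4\exp(-\gamma\kappa_I)$. Hence the conditional expectation of $\exp(\gamma\kappa_IX_I)$ is at most $5$.

The value $X_I$ is known after step 3. Taking the nodes in the order in which this step occurs, we obtain $\E\exp(\gamma\sum_I\kappa_IX_I)\le5^{2\sqrt N}$. So~\eqref{eq:many} has probability at most
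\[
5^{2\sqrt N}\exp(-\gamma\eps KN/1536).
\]
There are at most $(2q+1)^N$ weight vectors, and $\gamma$ does not depend on $K$. For a large enough constant $K$, the union bound is therefore $o(1)$. With probability at least $0.995-o(1)$, every admissible $w$ has $\sup|F_w|\ge D$. \qed

\section{Open Questions}

\begin{itemize}
\item For arbitrary durations, the worst-case imbalance and the best approximation ratio lie between $\log^{d-1/2}n$ and $\log^dn$. Can the start- and endtimes be handled together without losing the factor $\sqrt{\log n}$?
\item Our reduction chooses the corners at random. An explicit version of Proposition~\ref{prop:corners} would give the same hardness under $\mathrm P\ne\mathrm{NP}$.
\item The reduction relies on each box having several corners. Is it equally hard to approximate the best coloring of a given point set in Tusnády's problem?
\end{itemize}

\begin{thebibliography}{99}
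\bibitem{Ade26} I. Aden-Ali. Optimal online discrepancy minimization in linear time. arXiv:2607.04388, 2026.
\bibitem{AHLMS} A. Antoniadis, F. Hüffner, P. Lenzner, C. Moldenhauer, and A. Souza. Balanced interval coloring. In \emph{Proc.\ STACS}, 2011. arXiv:1012.3932.
\bibitem{Ban12} W. Banaszczyk. On series of signed vectors and their rearrangements. \emph{Random Structures \& Algorithms}, 40(3):301--316, 2012.
\bibitem{CNN11} M. Charikar, A. Newman, and A. Nikolov. Tight hardness results for minimizing discrepancy. In \emph{Proc.\ SODA}, 2011.
\bibitem{DS03} B. Doerr and A. Srivastav. Multicolour discrepancies. \emph{Combinatorics, Probability and Computing}, 12, 2003.
\bibitem{GK70} I. C. Gohberg and M. G. Kreĭn. \emph{Theory and Applications of Volterra Operators in Hilbert Space}. AMS, 1970.
\bibitem{Gur04} V. Guruswami. Inapproximability results for set splitting and satisfiability problems with no mixed clauses. \emph{Algorithmica}, 38, 2004.
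\bibitem{JR22} H. Jiang and V. Reis. A tighter relation between hereditary discrepancy and determinant lower bound. In \emph{Proc.\ SOSA}, 2022. arXiv:2108.07945.
\bibitem{KRR24} J. Kulkarni, V. Reis, and T. Rothvoss. Optimal online discrepancy minimization. In \emph{Proc.\ STOC}, 2024.
\bibitem{Lei26} Y. Lei. Tusnády's problem and online two-sample thinning. arXiv:2611.08455, 2026.
\bibitem{LSV86} L. Lovász, J. Spencer, and K. Vesztergombi. Discrepancy of set-systems and matrices. \emph{European Journal of Combinatorics}, 7, 1986.
\bibitem{MNT20} J. Matoušek, A. Nikolov, and K. Talwar. Factorization norms and hereditary discrepancy. \emph{International Mathematics Research Notices}, 2020. arXiv:1408.1376.
\bibitem{Nik17} A. Nikolov. Tighter bounds for the discrepancy of boxes and polytopes. \emph{Mathematika}, 63, 2017.
\bibitem{Pet94} E. Petrank. The hardness of approximation: gap location. \emph{Computational Complexity}, 4, 1994.
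\bibitem{Tal96} M. Talagrand. A new look at independence. \emph{Annals of Probability}, 24, 1996.
\bibitem{TW80} R. Tijdeman and G. Wagner. A sequence has almost nowhere small discrepancy. \emph{Monatshefte für Mathematik}, 90, 1980.
\bibitem{Wei26} Z. Wei. Tight bounds for Tusnády's problem in the plane. arXiv:2610.08130, 2026.
\bibitem{Wen26} N. Wengiel. Resolving Tusnády's problem. arXiv:2611.06998, 2026.
\end{thebibliography}

\end{document}
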